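# A short proof of the Gumbel law for the largest gaps of CUE and GUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wei proved that the largest gaps of CUE, and of GUE in the bulk, have Poisson statistics and Gumbel limits. The main step of their proof shows that several distant holes are asymptotically independent. We replace that step by an elementary inequality valid for every finite determinantal projection process. It says that conditioning on a hole adds to the rest of the space exactly as many points, on average, as it removes from the hole. Both theorems then follow from one first-moment computation, with no off-diagonal kernel estimate and no resolvent bound.

## 1. Introduction

### The theorem

Throughout,
$$t=\sqrt{2\ln n},\qquad c_0=\tfrac1{12}\ln2+3\zeta'(-1).$$
We treat two ensembles together.

**CUE.** The points are the eigenangles of a Haar-distributed $n\times n$ unitary matrix, in $I=[a,b]=[0,2\pi]$. The gaps are the $n$ arcs between consecutive points. Put
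$$S=1,\qquad \gamma=\tfrac34,\qquad c=c_0+\ln\frac\pi2 .$$

**GUE.** The points have joint density proportional to $e^{-n\sum\lambda_i^2/2}\prod_{i<j}(\lambda_i-\lambda_j)^2$. Fix $I=[a,b]\subset(-2,2)$ with $a<b$. The gaps are the intervals between consecutive points that both lie in $I$. Let $d=\max(|a|,|b|)$, and let $\eta=2$ if $a+b=0$ and $\eta=1$ otherwise. Put
$$S=\sqrt{4-d^2},\qquad \gamma=-\tfrac54,\qquad c=c_0+\ln\frac{\eta S^3}{4d}.$$

In both cases let $m_1\ge m_2\ge\cdots$ be the lengths of the gaps, and set
$$\tau_k=t\Big(\frac{nSm_k}{4}-t\Big)-\gamma\ln t,\qquad N(x)=\#\{k:\tau_k\ge x\}.$$
If there are fewer than $k$ gaps, set $\tau_k=-\infty$.

**Theorem 1** (Feng–Wei [FW, Theorems 1 and 2]). *In both ensembles, for every $x\in\mathbb R$, $N(x)$ converges in law to a Poisson variable of mean $e^{c-x}$. For every $k\ge1$ and every interval $I_1\subset\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P(\tau_k\in I_1)=\int_{I_1}\frac{e^{k(c-x)}}{(k-1)!}\,e^{-e^{c-x}}\,dx .$$

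### Previous work

Vinson [V] predicted the order $\sqrt{\ln n}/n$ of the largest gaps. Ben Arous and Bourgade [BB] proved the first-order asymptotics, and Feng and Wei [FW] proved Theorem 1. It was extended by comparison arguments to generalized Wigner matrices in [B, LLM]. Charlier [C] extended it to general unitary-invariant ensembles by adapting the argument of [FW]. Related Poisson and Gumbel limits are known for zeros of stationary Gaussian processes [FM] and for the Ginibre ensemble [O, LO, M]. I know of no proof of Theorem 1 other than that of [FW] and its adaptation in [C].

That proof bounds $k$-fold integrals of $k$-hole probabilities from above and below. The lower bound needs a splitting formula: the probability of $k$ separated holes is $1+o(1)$ times the product of their probabilities [FW, Lemmas 5 and 14]. This is proved for each ensemble by playing the off-diagonal decay of the kernel against the norm of a resolvent. For GUE the holes must also be localized near the endpoints of $I$ [FW, Lemma 13].

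### What is new

A *projection process* on a Borel set $\Omega\subset\mathbb R$ is a random set of $n$ points with joint density $\frac1{n!}|\det(\varphi_i(x_j))|^2$, where $\varphi_1,\dots,\varphi_n$ are orthonormal in $L^2(\Omega)$. CUE and GUE are of this form [AGZ]. For a Borel set $B$, write
$$v(B)=\mathbb P(B\text{ is empty}),\qquad \mu(B)=\mathbb E\,\#\{\text{points in }B\}.$$

**Theorem 2.** *For every projection process and every Borel set $A$, there is a positive measure $\nu_A$ on $\Omega\setminus A$, of total mass at most $\mu(A)$, such that for all Borel sets $B\subset\Omega\setminus A$,*
$$0\le v(A)v(B)-v(A\cup B)\le v(A)\,e^{1-\mu(B)}\,\nu_A(B).\tag{1}$$

The left inequality is the well-known negative correlation of holes. To my knowledge, the right inequality is new, as are the Poisson criterion that follows from it (Proposition 4) and the resulting proof of Theorem 1.

Because $\nu_A$ is a measure, (1) can be summed over all positions of $B$ without knowing where the mass of $\nu_A$ lies. In our application $\mu(A)=O(t)$ and $\mu(B)\ge t/2$, so the factor $e^{-\mu(B)}$ absorbs every power of $t$. This removes the splitting formulas, the off-diagonal estimates, the resolvent bounds and the localization of $k$-tuples. The only computation that depends on the ensemble is the expected number of empty windows.

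Some ingredients are borrowed:

- The formula for a determinantal process conditioned on a hole is classical; see [L, CG].
- The comparison of a GUE hole with a CUE hole comes from [BB].
- A gain of the form $e^{-\text{trace}}$ also underlies the resolvent bound of [FW, Lemma 7].
- Counting long runs by their left ends is the standard declumping device [AGG].

### The two quoted estimates

We quote two asymptotic results, both of which are also quoted in [FW]. Each concerns a single interval and says nothing about the joint behaviour of gaps.

**(A) One empty arc** [DIKZ]. Let $D_n(\alpha)$ be the probability that a given arc of length $2\alpha$ is empty in CUE. There is $s_0$ such that for each $\varepsilon>0$, uniformly in $s_0/n<\alpha<\pi-\varepsilon$,
$$\ln D_n(\alpha)=n^2\ln\cos\frac\alpha2-\frac14\ln\Big(n\sin\frac\alpha2\Big)+c_0+O\Big(\frac1{n\sin(\alpha/2)}\Big).$$

**(B) The local GUE kernel** [BB, Lemma 3.4]. Let $K$ be the GUE correlation kernel and let $\rho(y)=\sqrt{4-y^2}/(2\pi)$. For fixed $C$, uniformly in $y,z,z'\in I$ with $|z-y|,|z'-y|\le Ct/n$,
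$$K(z,z')=\frac{\sin(\pi n\rho(y)(z-z'))}{\pi(z-z')}+O(t^2).$$

In [BB] the density is evaluated at $z$. Evaluating it at $y$ changes the main term by at most $n|\rho(z)-\rho(y)|=O(t)$. See also [C, Lemma 2.1(ii)].

## 2. Proof of Theorem 2

For a Borel set $B$, let $G_B$ be the $n\times n$ Gram matrix $\big(\int_B\varphi_i\overline{\varphi_j}\big)_{i,j}$. It is positive semidefinite and countably additive in $B$, and $G_\Omega=1$. By Andréief's identity,
$$v(B)=\det G_{\Omega\setminus B}=\det(1-G_B),\qquad \mu(B)=\operatorname{tr}G_B.$$
In particular,
$$v(B)\le e^{-\mu(B)}.\tag{2}$$

Let $K_B$ be the operator on $L^2(B)$ with kernel $K(z,z')=\sum_i\varphi_i(z)\overline{\varphi_i(z')}$. It has the same nonzero eigenvalues as $G_B$. Hence $0\le K_B\le1$, $v(B)=\det(1-K_B)$ and $\mu(B)=\operatorname{tr}K_B$.

**Lemma 3.** *Let $P,Q$ be self-adjoint operators of finite rank with $0\le P,Q\le1$ and $\operatorname{tr}P,\operatorname{tr}Q\ge s$. Put $H=Q-P$ and $\Delta=\det(1-P)-\det(1-Q)$.*

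*(a) If $H\ge0$, then $0\le\Delta\le e^{1-s}\operatorname{tr}H$.*

*(b) If $s\ge1$, then $|\Delta|\le e^{1-s}\big(|\operatorname{tr}H|+s\|H\|\big)$, where $\|\cdot\|$ is the operator norm.*

*Proof.* By restricting to the sum of the ranges, we may assume that $P$ and $Q$ are matrices. For $\theta\in[0,1]$, let $U=P+\theta H$ have eigenvalues $\beta_i\in[0,1]$ and orthonormal eigenvectors $e_i$. Jacobi's formula for the derivative of a determinant gives
$$-\frac{d}{d\theta}\det(1-U)=\sum_i\kappa_i\langle He_i,e_i\rangle,\qquad \kappa_i=\prod_{j\ne i}(1-\beta_j)\in\big[0,e^{1-\operatorname{tr}U}\big].$$
Since $\operatorname{tr}U\ge s$, integrating over $\theta$ proves (a).

For (b), write $\kappa_i=\det(1-U)+\beta_i\kappa_i$. The derivative is then at most
$$e^{1-\operatorname{tr}U}\big(|\operatorname{tr}H|+\|H\|\operatorname{tr}U\big)$$
in absolute value. Now use that $ze^{-z}$ decreases for $z\ge1$. ∎

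*Proof of Theorem 2.* If $v(A)=0$, take $\nu_A=0$. Otherwise let $R=(1-G_A)^{-1}\ge1$ and define
$$\nu_A(B)=\operatorname{tr}\big((R-1)G_B\big),\qquad B\subset\Omega\setminus A.$$
This is a positive measure, and its total mass is
$$\operatorname{tr}\big((R-1)(1-G_A)\big)=\operatorname{tr}G_A=\mu(A).$$

Put $P=G_B$ and $Q=G_B^{1/2}RG_B^{1/2}$. Then $Q\ge P$ and $\operatorname{tr}(Q-P)=\nu_A(B)$. Also $Q\le1$, because $Q$ has the same eigenvalues as
$$R^{1/2}G_BR^{1/2}\le R^{1/2}(1-G_A)R^{1/2}=1.$$
Finally,
$$v(A\cup B)=\det(1-G_A-G_B)=v(A)\det(1-RG_B)=v(A)\det(1-Q).$$
Lemma 3(a) with $s=\mu(B)$ gives (1). ∎

## 3. Runs of empty cells are Poisson

For each $n$, take a projection process and disjoint Borel sets $C_1,\dots,C_{L+r}$, called cells, where $L,r\ge1$. All these data may depend on $n$. For $1\le j\le L$, put
$$B_j=C_{j+1}\cup\dots\cup C_{j+r},\qquad B_j^+=C_j\cup B_j.$$
Write $Y_B$ for the indicator that $B$ is empty, and set
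$$X_j=Y_{B_j}-Y_{B_j^+},\qquad W=\sum_{j=1}^LX_j,\qquad Z=\sum_{j=1}^Lv(B_j).$$
Thus $X_j$ is the indicator that $C_j$ is occupied and the next $r$ cells are empty.

**Proposition 4.** *Suppose that $s\le\mu(B_j)\le\mu(B_j^+)\le s'$ for all $j$, and that as $n\to\infty$,*
$$Z=O(1),\qquad \mathbb EW\to\Lambda,\qquad r(1+s')e^{-s}\to0 .$$
*Then $W$ converges in law to a Poisson variable of mean $\Lambda$.*

*Proof.* Call $j$ and $j'$ *far* if $|j-j'|>r$. In that case $B_j^+$ and $B_{j'}^+$ are disjoint. If instead $0<j'-j\le r$, then $C_{j'}\subset B_j$, so $X_jX_{j'}=0$. Therefore
$$(W)_k:=W(W-1)\cdots(W-k+1)=\sum_JX_J,\qquad X_J=X_{j_1}\cdots X_{j_k},$$
where $J=(j_1,\dots,j_k)$ runs over tuples of pairwise far indices. Say that $j$ is far from $J$ if it is far from every $j_i$. Then
$$\mathbb E(W)_{k+1}-\mathbb E(W)_k\,\mathbb EW=\sum_J\Big(\sum_{j\text{ far from }J}\operatorname{Cov}(X_J,X_j)-\sum_{\text{other }j}\mathbb EX_J\,\mathbb EX_j\Big).\tag{3}$$

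Fix $J$ and put $v_J=\prod_iv(B_{j_i})$. Expanding the product writes $X_J$ as a signed sum of $2^k$ indicators $Y_A$, where $A=A_1\cup\dots\cup A_k$ and $A_i\in\{B_{j_i},B_{j_i}^+\}$. Each such $A$ has $\mu(A)\le ks'$, and $v(A)\le v_J$ by the left inequality in (1).

If $j$ is far from $J$, then (1) applied to $B_j$ and to $B_j^+$ gives
$$|\operatorname{Cov}(Y_A,X_j)|\le2v_J\,e^{1-s}\,\nu_A(B_j^+).$$
Each point lies in at most $r+1$ of the sets $B_j^+$, and $\nu_A$ has mass at most $ks'$. Hence
$$\sum_{j\text{ far from }J}|\operatorname{Cov}(X_J,X_j)|\le2^{k+1}k(r+1)s'e^{1-s}\,v_J .$$

There are at most $k(2r+1)$ other indices $j$. Each contributes at most $v_Je^{-s}$, since $\mathbb EX_J\le v_J$, and $\mathbb EX_j\le e^{-s}$ by (2).

As $\sum_Jv_J\le Z^k$, the right side of (3) is $O_k\big(Z^kr(1+s')e^{-s}\big)=o(1)$. By induction, $\mathbb E(W)_k\to\Lambda^k$ for every $k$. The method of factorial moments completes the proof. ∎

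## 4. The expected number of empty windows

We return to CUE and GUE. Define
$$u(x)=t+\frac{x+\gamma\ln t}{t},\qquad \ell(x)=\frac{4u(x)}{nS},\qquad \sigma=\frac4{nSt}.$$
Then $\tau_k\ge x$ if and only if $m_k\ge\ell(x)$, and $\ell(x+\delta)=\ell(x)+\delta\sigma$.

**Lemma 5.** *Let $x_n\to x$ and $\ell=\ell(x_n)$. For large $n$, every window $B=(y,y+\ell]\subset I$ satisfies*
$$t/2\le\mu(B)\le 2t/S.\tag{4}$$
*If $h=h_n$ satisfies $h/\sigma\to\delta\in(0,\infty)$, then*
$$\sum_{\substack{y\in a+h\mathbb Z\\ (y,y+\ell]\subset I}}v\big((y,y+\ell]\big)\longrightarrow\frac{e^{c-x}}{\delta}.\tag{5}$$

*Proof.* Let $p_n(q)=D_n(2q/n)$ be the probability that an arc of length $4q/n$ is empty in CUE. Since $n^2\ln\cos(q/n)=-q^2/2+O(q^4/n^2)$, estimate (A) gives
$$p_n(q)=(1+o(1))\,e^{c_0}q^{-1/4}e^{-q^2/2}\tag{6}$$
uniformly for $t/2\le q\le Ct$, for any fixed $C$. Write $u=u(x_n)$. Then $u\sim t$ and $u^2/2=\ln n+x+\gamma\ln t+o(1)$, so
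$$p_n(u)\sim e^{c_0-x}\,n^{-1}t^{-\gamma-1/4}.\tag{7}$$

*CUE.* Here $\mu(B)=2u/\pi$, which gives (4). The number of terms in (5) is asymptotic to $2\pi/h\sim\pi nt/(2\delta)$. Each term equals $p_n(u)\sim e^{c_0-x}/(nt)$. This proves (5).

*GUE.* Let $w(y)=\sqrt{4-y^2}/S$, so that $1\le w\le2/S$ on $I$. Fix a window $B=(y,y+\ell]\subset I$ and write $\rho=\rho(y)$. Let $\widetilde K_B$ be the operator on $L^2(B)$ with kernel
$$\widetilde K(z,z')=\rho\,\frac{\sin(\pi n\rho(z-z'))}{\sin(\pi\rho(z-z'))}.$$
The change of variables $\theta=2\pi\rho(z-y)$ turns it into the CUE kernel $\frac{\sin(n(\theta-\theta')/2)}{2\pi\sin((\theta-\theta')/2)}$ on an arc of length $2\pi\rho\ell=4uw(y)/n$. Thus $\widetilde K_B$ has finite rank, and
$$0\le\widetilde K_B\le1,\qquad\det(1-\widetilde K_B)=p_n(uw(y)),\qquad\operatorname{tr}\widetilde K_B=2uw(y)/\pi .$$

By (B), and because $1/\sin q-1/q=O(|q|)$ near $0$, we have $K-\widetilde K=O(t^2)$ on $B\times B$. The operator norm and the trace of $K_B-\widetilde K_B$ are therefore $O(\ell t^2)=O(t^3/n)$. In particular $\mu(B)=2uw(y)/\pi+o(1)$, which gives (4). Lemma 3(b) with $s=t/2$ gives, uniformly in $y$,
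$$v(B)=p_n(uw(y))+O\big(t^4e^{-t/2}/n\big).$$
The sum in (5) has $O(nt)$ terms, so these errors total $O(t^5e^{-t/2})=o(1)$.

Since $w(y)^2-1=(d^2-y^2)/S^2$, formula (6) gives, uniformly on $I$,
$$p_n(uw(y))=(1+o(1))\,p_n(u)f(y),\qquad f(y)=w(y)^{-1/4}\exp\Big(-\frac{u^2(d^2-y^2)}{2S^2}\Big).$$
The function $f$ takes values in $(0,1]$ and is monotone on each side of $0$. Hence, summing over the same $y$ as in (5),
$$h\sum_yf(y)=\int_If+O(h+\ell)=\int_If+O(t/n).$$

Exactly $\eta$ endpoints of $I$ satisfy $|y|=d$. Outside small fixed neighbourhoods of them, $f$ is exponentially small in $t^2$. Near each of them, substitute $|y|=d-q/u^2$. Then $f\to e^{-qd/S^2}$ and $f\le e^{-qd/(2S^2)}$, so dominated convergence gives
$$\int_If\sim\frac{\eta S^2}{d\,t^2}.$$

Together with (7) and $1/h\sim nSt/(4\delta)$, this shows that the sum in (5) equals
$$\frac{e^{c_0-x}\,t}{n}\cdot\frac{nSt}{4\delta}\cdot\frac{\eta S^2}{d\,t^2}+o(1)=\frac{e^{c-x}}\delta+o(1).\qquad∎$$

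## 5. Proof of Theorem 1

For CUE we may discard the gap that contains the angle $0$. Indeed, if its length is at least $\ell(x)$, then $(0,\ell(x)/2)$ or $(2\pi-\ell(x)/2,2\pi)$ is empty. By (2), this has probability at most $2e^{-u(x)/\pi}\to0$. So in both ensembles we may let $N(x)$ count the pairs of consecutive points of $I$ at distance at least $\ell(x)$.

**Choice of cells.** Fix $x\in\mathbb R$ and $\delta>0$. Put
$$r=\lceil t^2/\delta\rceil,\qquad h=\ell(x)/r,\qquad L=\lfloor(b-a)/h\rfloor-r,\qquad C_j=(a+(j-1)h,\;a+jh].$$
Then $h/\sigma=t\,u(x)/r\to\delta$. Let $W_{x,\delta}$ be the variable $W$ of Section 3 for these cells.

The sets $B_j^+$ are exactly the grid windows in $I$ of length $(r+1)h=\ell(x+h/\sigma)$. The sets $B_j$ are the grid windows in $I$ of length $\ell(x)$, except the first, which is empty with probability at most $e^{-t/2}$. Lemma 5 therefore gives
$$Z\to\frac{e^{c-x}}\delta,\qquad\mathbb EW_{x,\delta}\to\Lambda(x,\delta):=e^{c-x}\,\frac{1-e^{-\delta}}\delta .$$
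By (4) we may take $s=t/2$ and $s'=2t/S$, so that $r(1+s')e^{-s}=O(t^3e^{-t/2})\to0$. By Proposition 4, $W_{x,\delta}$ converges in law to a Poisson variable of mean $\Lambda(x,\delta)$.

**From runs to gaps.** We claim that, with probability tending to $1$,
$$N(x+2\delta)\le W_{x,\delta}\le N(x).\tag{8}$$

By (2) and (4), the window $(b-rh,b]$ is occupied with probability tending to $1$. Suppose that it is occupied and that $X_j=1$. The last point of $C_j$ is at most $b-rh$, so it has a successor in $I$. That successor is at distance more than $rh=\ell(x)$, because $B_j$ is empty. Different indices $j$ give different gaps, which proves the upper bound.

For the lower bound, note that $\ell(x+2\delta)\ge(r+1)h$ for large $n$. Let $\lambda<\lambda'$ be consecutive points of $I$ with $\lambda'-\lambda\ge(r+1)h$. Almost surely $\lambda>a$, so $a+(j-1)h<\lambda\le a+jh$ for some $j\ge1$. Then $a+(j+r)h<\lambda'\le b$. Thus $j\le L$, $X_j=1$, and $\lambda$ is the last point of $C_j$. Different gaps give different indices $j$, which proves (8).

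**Conclusion.** Applying (8) at $x$ and at $x-2\delta$ gives, with probability tending to $1$,
$$W_{x,\delta}\le N(x)\le W_{x-2\delta,\delta}.$$
The outer variables have Poisson limits with means $\Lambda(x,\delta)$ and $\Lambda(x-2\delta,\delta)$. Both means tend to $e^{c-x}$ as $\delta\to0$. Letting $n\to\infty$ and then $\delta\to0$ shows that $N(x)$ converges in law to a Poisson variable of mean $e^{c-x}$. Consequently
$$\mathbb P(\tau_k\ge x)=\mathbb P(N(x)\ge k)\longrightarrow\int_0^{e^{c-x}}\frac{z^{k-1}e^{-z}}{(k-1)!}\,dz=\int_x^\infty\frac{e^{k(c-y)}}{(k-1)!}\,e^{-e^{c-y}}\,dy .$$
The limit is the tail of a continuous probability distribution, so $\mathbb P(\tau_k\in I_1)$ converges to the stated integral for every interval $I_1$. ∎
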